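\documentclass[10pt]{article}
\usepackage[top=1.5in,bottom=1in,left=1in,right=1in]{geometry}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A short proof of a quantitative Reich--Shafrir theorem in geodesic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Nicolae's quantitative theorem on the Picard iterates of a $\lambda$-firmly nonexpansive mapping in a geodesic space with convex metric. The proof is a single induction which compares the distances between iterates with a parabola. It needs one hypothesis fewer and replaces the exponential rate by a quadratic one. An example shows that the new rate is optimal up to an absolute constant.
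\end{abstract}

\section{Introduction}
The steps $d(T^nx,T^{n+1}x)$ of a nonexpansive mapping $T : C \to C$ form a non-increasing sequence, whose limit may well be larger than the minimal displacement $r_C(T) = \inf\{d(y,Ty) : y \in C\}$. For the firmly nonexpansive mappings of Bruck \cite{Bru73} this cannot happen. The equality of the two quantities was proved by Reich and Shafrir \cite{ReiSha87} in Banach spaces and in the Hilbert ball. It was carried over to $\lambda$-firmly nonexpansive mappings in $W$-hyperbolic spaces by Ariza-Ruiz, Leu\c stean and L\'opez-Acedo \cite{AriLeuLop14}, and to a wider class of mappings in weak metric spaces by Guti\'errez and Walsh \cite{GutWal22}.

This note is concerned with the quantitative form of the result, which is due to Nicolae \cite[Theorem 4.4]{Nic13}. It states that if $T : C \to C$ is $\lambda$-firmly nonexpansive on a subset of a geodesic space with convex metric, $x,y \in C$, $b \ge \max\{d(x,y),d(x,Tx)\}$ and $\varepsilon > 0$, then $d(T^nx,T^{n+1}x) \le d(y,Ty) + \varepsilon$ whenever $n$ is at least
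\begin{equation}\label{eq-Phi}
\Phi(\varepsilon,b,\lambda) := M\left\lceil \frac{2b(1+e^{KM})}{\varepsilon}\right\rceil, \quad \text{where} \quad K = \left\lceil \frac{1}{\lambda}\right\rceil, \quad M = \left\lceil \frac{4b}{\varepsilon}\right\rceil.
\end{equation}
Better rates hold under uniform convexity, for instance a quadratic one in CAT$(0)$ spaces \cite{AriLeuLop14}. We have not found in the literature another proof of Nicolae's theorem, or a better rate in the same generality.

Our goal is to prove this theorem by a simpler argument. Like the earlier proofs, we start from an inequality between the four points $u,v,Tu,Tv$, which is \cite[Lemma 5.6]{AriLeuLop14} and is reproved below. In \cite{Nic13} it is solved for the distance between the two iterates whose indices are farthest apart. An induction then yields lower bounds for $d(T^ix,T^{i+k}x)$, with an error that grows by a factor $(1+\lambda)/\lambda$ at each step. A pigeonhole argument is needed next, to locate a stretch of the orbit on which the steps are constant up to an exponentially small amount. The proof in \cite{GutWal22}, where no rate is stated, rearranges the inequality in the same way and passes to limits. We leave the inequality as it is. It says that $d(T^{n+1}x,T^{n+1+k}x)$ is at most a weighted average of three neighboring distances, and such an average lowers a concave parabola by a constant. This observation is the whole proof. The lower bounds, the pigeonhole argument and the exponential all disappear, and the rate obtained is $KM^2$.

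The ingredients have well-known precedents. Recursive estimates for the distances between iterates of resolvents go back to Crandall and Liggett \cite{CraLig71}. For averaged mappings in normed spaces, such estimates lead to the quadratic rate of Baillon and Bruck \cite{BaiBru96} and to its extension by Cominetti, Soto and Vaisman \cite{ComSotVai14}, who interpret them through a random walk (see \cite{FogCol25} for CAT$(0)$ spaces). A parabola is the standard comparison function in the discrete maximum principle, and it also gives the expected duration in the gambler's ruin problem \cite[Chapter XIV]{Fel68}. No result from these works is used in our proofs.

Section \ref{sect-prelim} fixes the terminology. Section \ref{sect-main} contains the theorem, its consequences and its proof. In Section \ref{sect-opt}, which is not needed for the proof, we show that the rate has the right order.

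\section{Basic notions}\label{sect-prelim}
A metric space $(X,d)$ is {\it geodesic} if any two points $u,v \in X$ are the endpoints of a {\it geodesic segment}, that is, of an isometric copy of $[0,d(u,v)]$. Such a segment need not be unique, so we suppose that one has been selected for each ordered pair $(u,v)$. For $t \in [0,1]$, its point at distance $t\,d(u,v)$ from $u$ is written $(1-t)u+tv$. We call the metric {\it convex} if
\begin{equation}\label{eq-convex}
d(w,(1-t)u+tv) \le (1-t)d(w,u) + t\,d(w,v) \quad \text{for all } u,v,w \in X,\ t \in [0,1].
\end{equation}
We ask this only of the selected segments. Hence the setting includes that of \cite{Nic13}, as well as all $W$-hyperbolic spaces and all normed spaces with their linear segments.

Let $C \subseteq X$ and $\lambda \in (0,1)$. Following \cite{Nic13}, a mapping $T : C \to C$ is {\it $\lambda$-firmly nonexpansive} if it is {\it nonexpansive}, meaning that $d(Tu,Tv) \le d(u,v)$ for all $u,v \in C$, and
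\begin{equation}\label{eq-firm}
d(Tu,Tv) \le d((1-\lambda)u+\lambda Tu,(1-\lambda)v+\lambda Tv) \quad \text{for all } u,v \in C.
\end{equation}

\section{A quadratic rate for the Picard iterates}\label{sect-main}
Our main result is the following.

\begin{theorem}\label{th-main}
Suppose that $C$ is a nonempty subset of a geodesic space $(X,d)$ with convex metric and that $T : C \to C$ is $\lambda$-firmly nonexpansive. If $x,y \in C$ and $b \ge d(x,y)$, then
\[\forall \varepsilon > 0, \forall n \ge \Psi(\varepsilon,b,\lambda), \quad d(T^nx,T^{n+1}x) \le d(y,Ty) + \varepsilon,\]
where
\[
\Psi(\varepsilon,b,\lambda) := \begin{cases} KM^2 & \text{if } \varepsilon < 2b,\\ 0 & \text{if } \varepsilon \ge 2b,\end{cases}
\qquad K = \left\lceil \frac{1}{\lambda}\right\rceil, \quad M = \left\lceil \frac{4b}{\varepsilon}\right\rceil.
\]
\end{theorem}

If $\varepsilon < 2b$, then (\ref{eq-Phi}) gives $\Phi \ge Me^{KM} \ge KM^2$. Thus $\Psi \le \Phi$ for all values of the parameters, and Theorem \ref{th-main} contains \cite[Theorem 4.4]{Nic13}. The hypothesis $b \ge d(x,Tx)$ made there is not needed.

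We record the two consequences drawn in \cite{Nic13} before turning to the proof. In both, $X$, $C$ and $T$ are as in Theorem \ref{th-main}.

\begin{corollary}
For every $x \in C$, the sequence $(d(T^nx,T^{n+1}x))$ converges to $r_C(T)$.
\end{corollary}
\begin{proof}
Each term is at least $r_C(T)$. By Theorem \ref{th-main}, the upper limit is at most $d(y,Ty)$ for every $y \in C$.
\end{proof}

\begin{corollary}\label{cor-bounded}
If the diameter of $C$ is at most $b$, then
\[\forall x \in C, \forall \varepsilon > 0, \forall n \ge \Psi(\varepsilon,b,\lambda), \quad d(T^nx,T^{n+1}x) \le \varepsilon.\]
\end{corollary}

Corollary \ref{cor-bounded} is proved right after the theorem. The geometry of the space enters only through the next inequality, taken from \cite[Lemma 5.6]{AriLeuLop14}.

\begin{lemma}\label{lemma-four}
Let the metric be convex, let $T : C \to C$ satisfy (\ref{eq-firm}) and put $p := \lambda/(1+\lambda) \in (0,1/2)$. Then, for all $u,v \in C$,
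\[d(Tu,Tv) \le (1-2p)\,d(u,v) + p\,d(u,Tv) + p\,d(Tu,v).\]
\end{lemma}
\begin{proof}
Applying (\ref{eq-convex}) in each argument of the right-hand side of (\ref{eq-firm}), we get
\[d(Tu,Tv) \le (1-\lambda)^2d(u,v) + \lambda(1-\lambda)\big(d(u,Tv)+d(Tu,v)\big) + \lambda^2d(Tu,Tv).\]
Subtract the last term and divide by $1-\lambda^2$.
\end{proof}

\subsection{Proof of Theorem \ref{th-main}}
Write $\gamma := d(y,Ty)$ and $D_n(k) := d(T^nx,T^{n+k}x)$ for $n,k \ge 0$. Since $T$ is nonexpansive,
\begin{equation}\label{eq-apriori}
D_n(k) \le d(T^nx,T^ny) + d(T^ny,T^{n+k}y) + d(T^{n+k}y,T^{n+k}x) \le k\gamma + 2b.
\end{equation}
Taking $k=1$ settles the case $\varepsilon \ge 2b$, so let $\varepsilon < 2b$. For $k \ge 1$, Lemma \ref{lemma-four} with $u = T^nx$ and $v = T^{n+k}x$, together with $d(Tu,v) = D_{n+1}(k-1) \le D_n(k-1)$, gives
\begin{equation}\label{eq-average}
D_{n+1}(k) \le (1-2p)D_n(k) + pD_n(k+1) + pD_n(k-1).
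\end{equation}
Define
\[c := \frac{2b}{M^2}, \qquad f(k) := k\gamma + ck(2M-k), \qquad t_n := \max\{2b-2pcn,\,0\}.\]
We claim that
\begin{equation}\label{eq-claim}
D_n(k) \le f(k) + t_n \quad \text{for all } n \ge 0 \text{ and } 0 \le k \le M.
\end{equation}
This is trivial for $k=0$. It follows from (\ref{eq-apriori}) for $k = M$, because $f(M) = M\gamma+2b$, and for $n=0$, because $f(k) \ge k\gamma$ and $t_0 = 2b$. Assume that it holds for some $n$ and let $0<k<M$. Since $f(k+1)+f(k-1) = 2f(k)-2c$, inequality (\ref{eq-average}) yields
\[D_{n+1}(k) \le f(k) - 2pc + t_n \le f(k) + t_{n+1},\]
which proves the claim. Finally, let $n \ge KM^2$. As $2pK \ge 1$, we have $t_n = 0$, and so
\[d(T^nx,T^{n+1}x) = D_n(1) \le f(1) \le \gamma + \frac{4b}{M} \le \gamma + \varepsilon. \tag*{\qedsymbol}\]

\begin{proof}[Proof of Corollary \ref{cor-bounded}]
The point $y$ served above only to obtain the bound $D_n(k) \le k\gamma+2b$. When the diameter of $C$ is at most $b$, this bound holds with $\gamma = 0$, and the rest of the proof applies as it stands.
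\end{proof}

The variants of the theorem mentioned in \cite{Nic13} are covered as well.

\begin{remark}
\rm
(i) The only property of the points $(1-t)u+tv$ that we used is (\ref{eq-convex}). Hence the theorem holds in every convex metric space in the sense of Takahashi \cite{Tak70}, that is, under the axiom (W1) of \cite{Nic13} alone.

(ii) Suppose that $T$ satisfies (\ref{eq-firm}) but is not assumed to be nonexpansive, and that $b \ge d(T^nx,T^ny)$ for all $n \ge 0$. The conclusion still holds. Indeed, Lemma \ref{lemma-four} with $v = Tu$ and the triangle inequality give $d(Tu,T^2u) \le (1-p)d(u,Tu) + p\,d(Tu,T^2u)$. Thus $d(Tu,T^2u) \le d(u,Tu)$, and (\ref{eq-apriori}) remains true. In (\ref{eq-average}) the last term is now $pD_{n+1}(k-1)$. If the induction step is carried out for $k = 1,\ldots,M-1$ in this order, then $D_{n+1}(k-1) \le f(k-1)+t_{n+1} \le f(k-1)+t_n$ is already known, and (\ref{eq-claim}) follows as before.
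\end{remark}

\section{Optimality of the rate}\label{sect-opt}
For $\varepsilon < 2b$ we have $K \le 2/\lambda$ and $M \le 6b/\varepsilon$, so $\Psi(\varepsilon,b,\lambda) \le 72\,b^2/(\lambda\varepsilon^2)$. We show that only the constant can be improved here. The example is built from the shift on $\ell_1$, a familiar source of lower bounds for averaged mappings (see \cite{ComSotVai14}).

Let $e_0,e_1,\ldots$ be the unit vectors of $\ell_1$, let $S$ be the linear isometry with $Se_j = e_{j+1}$ and, for $\lambda \in (0,1)$, define
\[T := (1-\lambda)\sum_{j=1}^\infty \lambda^{j-1}S^j.\]

\begin{proposition}\label{prop-lower}
The mapping $T$ is $\lambda$-firmly nonexpansive on $\ell_1$, it fixes $0$, and
\[\|T^ne_0 - T^{n+1}e_0\|_1 \ge \frac{1}{12\sqrt{\lambda n}} \quad \text{for all } n \ge 1/\lambda.\]
\end{proposition}
\begin{proof}
The mapping is linear with norm at most $1$, and $T = S((1-\lambda)I+\lambda T)$. Since $S$ is an isometry, (\ref{eq-firm}) holds with equality.

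The vector $T^ne_0$ is the distribution of a sum $Z_n$ of $n$ independent geometric random variables, each with mean $\mu = 1/(1-\lambda)$ and variance $\lambda\mu^2$. Let $k := \lceil 8\sqrt{\lambda n}\,\rceil$, so that $8 \le k \le 9\sqrt{\lambda n}$, and let $\theta := (n+k/2)\mu$. By Chebyshev's inequality,
\[\mathbb{P}(Z_n \ge \theta) + \mathbb{P}(Z_{n+k} < \theta) \le \frac{4\lambda n}{k^2} + \frac{4\lambda(n+k)}{k^2} = \frac{8\lambda n}{k^2} + \frac{4\lambda}{k} \le \frac18+\frac12.\]
Using that $T$ is nonexpansive, we obtain
\[k\,\|T^ne_0-T^{n+1}e_0\|_1 \ge \|T^ne_0-T^{n+k}e_0\|_1 \ge 2\big(\mathbb{P}(Z_{n+k} \ge \theta) - \mathbb{P}(Z_n \ge \theta)\big) \ge \frac34,\]
and the conclusion follows from $k \le 9\sqrt{\lambda n}$.
\end{proof}

Now take $x = be_0$, $y=0$ and $0 < \varepsilon \le b/24$, and let $n$ be the largest integer smaller than $b^2/(144\lambda\varepsilon^2)$. Then $n \ge 1/\lambda$, and Proposition \ref{prop-lower} gives $\|T^nx-T^{n+1}x\|_1 > \varepsilon$. Consequently, for such $\varepsilon$, any integer-valued rate that can replace $\Psi$ in Theorem \ref{th-main} is at least $b^2/(144\lambda\varepsilon^2)$.

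The same lower bound holds for the class of uniquely geodesic spaces with convex metric. To see this, note that $T$ is also $\lambda$-firmly nonexpansive on the strictly convex space $\ell_q$, $1<q<\infty$, and that the strict inequality $\|T^nx-T^{n+1}x\|_q > \varepsilon$ persists for $q$ close enough to $1$.

\end{document}
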